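\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Pb}{\overline{\PP}{}^{2}}
\newcommand{\MCG}{\operatorname{MCG}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Genus-$1$ holomorphic Lefschetz pencils]{A short proof of the classification of genus-$1$ holomorphic Lefschetz pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hamada and Hayano which classifies genus-$1$ holomorphic Lefschetz pencils and lists their monodromy factorizations. The main point is that contracting a $(-1)$-curve in a singular member of a pencil, and then perturbing the pencil, performs a lantern substitution on the monodromy. The whole list follows from this operation and the level curves of the function $xy(1-x-y)$.
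\end{abstract}

\maketitle

\section{Introduction}

Genus-$1$ Lefschetz fibrations over the sphere were classified by Kas \cite{Kas} and Moishezon \cite{Mo}. For pencils one must also follow the base points, so that the monodromy becomes a factorization of the boundary multi-twist of the $k$-holed torus $\Sigma_1^k$. Korkmaz and Ozbagci \cite{KO} and Tanaka \cite{Ta} constructed such factorizations combinatorially, and Hamada \cite{Ha} simplified them. Hamada and Hayano \cite{HH} then determined the factorizations of all holomorphic pencils. This paper gives a new proof of their two classification theorems.

Let $f_n$ be a generic pencil of cubics on $\PP^2$, and let $f_s$ be a generic pencil of curves of bi-degree $(2,2)$ on $\PP^1\times\PP^1$. Fibers of a pencil are understood to include the base points.

\begin{theorem}[{\cite[Theorem 1.1]{HH}}]\label{T:surfaces}
A relatively minimal genus-$1$ holomorphic Lefschetz pencil with no embedded sphere in a fiber is smoothly isomorphic to $f_s$ or to a blow-up of $f_n$ at $l\leq 8$ of its base points.
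\end{theorem}

To state the second theorem, take disjoint non-separating curves $a_1,\ldots,a_k$ cutting $\Sigma_1^k$ into pairs of pants, the $i$-th of which is bounded by $a_i$, $a_{i+1}$ and the boundary component $\delta_i$. Indices are read modulo $k$. Take also a curve $b$ crossing each $a_i$ once. We call $(a_1,\ldots,a_k;b)$ a \emph{frame}. It cuts the surface into $k$ one-holed squares, so any two frames differ by an orientation-preserving diffeomorphism. We write $c$ for the right-handed Dehn twist along a curve $c$, and $\bar c$ for its inverse. Put
\[
b_i=\bar a_ia_{i+1}(b).
\]
This is $b$ pushed across the $i$-th hole, as in \cite{HH}. For a sequence $m=(m_1,\ldots,m_k)$ of non-negative integers, define the word
\[
W(m)=a_1^{m_1}b_1\,a_2^{m_2}b_2\cdots a_k^{m_k}b_k .
\]

\begin{theorem}[{\cite[Theorem 1.2]{HH}}]\label{T:main}
Up to isomorphism, the blow-up $f_n\sharp l\Pb$ of $f_n$ at $l\leq 8$ base points depends only on $l$. The pencils in Theorem~\ref{T:surfaces} have the monodromy factorizations shown in Table~\ref{Tbl}, up to Hurwitz equivalence.
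\end{theorem}

\begin{table}[htbp]
\renewcommand{\arraystretch}{1.2}
\centering
\begin{tabular}{|c||cc|}\hline
pencil & base points & factorization of $\delta_1\cdots\delta_k$\\ \hline\hline
$f_n$ & $9$ & $W(1,0,0,1,0,0,1,0,0)$\\ \hline
$f_s$ & $8$ & $W(1,0,1,0,1,0,1,0)$\\ \hline
$f_n\sharp\Pb$ & $8$ & $W(1,1,0,1,0,0,1,0)$\\ \hline
$f_n\sharp2\Pb$ & $7$ & $W(1,1,1,0,1,0,1)$\\ \hline
$f_n\sharp3\Pb$ & $6$ & $W(1,1,1,1,1,1)$\\ \hline
$f_n\sharp4\Pb$ & $5$ & $W(2,2,1,1,1)$\\ \hline
$f_n\sharp5\Pb$ & $4$ & $W(2,2,2,2)\sim(a_1a_3ba_2a_4b)^2$\\ \hline
$f_n\sharp6\Pb$ & $3$ & $W(3,3,3)\sim(a_1a_2a_3b)^3$\\ \hline
$f_n\sharp7\Pb$ & $2$ & $(a_1ba_2)^4$\\ \hline
$f_n\sharp8\Pb$ & $1$ & $(a_1b)^6$\\ \hline
\end{tabular}
\medskip
\caption{The list of \cite{HH}, in the notation $W(m)$.}
\label{Tbl}
\end{table}

The proof in \cite{HH} identifies the surface by means of Moishezon's classification and the smooth invariance of rationality. It computes the vanishing cycles of $f_n$ and $f_s$ separately, using the degeneration and braid monodromy techniques of Moishezon and Teicher, and then compares all choices of blown-up points by Hurwitz moves. A second route was opened by Bhupal and Finashin \cite{BF}. They showed that disjoint \emph{smooth} sections of a generic rational elliptic fibration can be simultaneously isotoped to algebraic ones. Given this much stronger theorem, Table~\ref{Tbl} can be deduced from the relations of \cite{KO,Ta,Ha}.

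Our proof uses none of these results, and needs only textbook facts on surfaces and mapping class groups. Consider the following operation on cyclic sequences:
\begin{equation}\label{Eq:rule}
(\ldots,r,s,\ldots)\longrightarrow(\ldots,r-1,\,1,\,s-1,\ldots)\qquad(r,s\geq1).
\end{equation}
We show that it can be carried out on holomorphic pencils (Proposition~\ref{P:split}). Starting from $(3,3,3)$, it produces both $f_n$ and $f_s$. Read backwards, it describes blowing up a base point, which gives the other words $W(m)$ in the table. The independence of the blown-up points needs no computation: it holds because eight base points determine a pencil of cubics.

Several ingredients come from earlier work. Adding holes one at a time by lantern relations is the method of \cite{KO,Ta}; what we add is its holomorphic realization. The rule \eqref{Eq:rule} is the effect of a corner blow-up on the numbers $D_i^2+2$, where the $D_i$ are the boundary curves of a toric surface. The curves $c_j$ of Section~\ref{S:vc}, and the induction along corner blow-ups, are modeled on the mirror Lefschetz fibrations of Hacking and Keating \cite{HK}. See also \cite{DKK} for relations obtained by degenerating toric pencils. Our initial pencil is the mirror of $\PP^2$, whose vanishing cycles are well known \cite{AKO} and give the star relation of Gervais \cite{Ge}. Lemma~\ref{L:lantern} is an easy case of results of Margalit \cite{Ma} and Hamidi-Tehrani \cite{HT}, and Section~\ref{S:surfaces} consists of classical arguments on del Pezzo surfaces. We prove everything that we use from these sources.

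Section~\ref{S:prelim} fixes conventions. Section~\ref{S:surfaces} proves Theorem~\ref{T:surfaces} and the first assertion of Theorem~\ref{T:main}. The monodromies of $f_n$ and $f_s$ are found in Section~\ref{S:vc}, and those of the blow-ups in Section~\ref{S:comb}.

\section{Preliminaries}\label{S:prelim}

We refer to \cite{BHPV} for complex surfaces, to \cite[Chapter 8]{GS} and \cite[Chapters 2 and 3]{Vo} for Lefschetz pencils, and to \cite{FM} for mapping class groups.

\subsection{Nodal pencils}

Call a linear pencil on a smooth projective surface \emph{nodal} if its members are reduced curves with at worst nodes, and any two of them are smooth and transverse at each of the $k\geq1$ base points. A holomorphic Lefschetz pencil is a nodal pencil with at most one node on each member.

Let a nodal pencil have genus $1$. Remove small disks about the base points from a smooth reference member to obtain $\Sigma_1^k$. Join the reference value to the critical values by otherwise disjoint paths. Each singular member contributes a \emph{block}, the product of the twists along its mutually disjoint vanishing cycles. Writing the blocks from left to right in the clockwise order of the paths, we get the \emph{monodromy factorization} of $\delta_1\cdots\delta_k\in\MCG(\Sigma_1^k)$. Blowing up a base point caps the corresponding hole. We use three standard facts.

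\begin{itemize}
\item[(P1)] In any pencil, a node away from the base points is a non-degenerate critical point of the map to $\PP^1$, and its thimble is a compact disk missing the base points. Under a small perturbation of the pencil the node therefore has a unique continuation, with the same vanishing cycle. Pencils close to a nodal pencil have the same factorization, except that blocks may break up into their commuting factors.

\item[(P2)] The Lefschetz pencils in a very ample linear system form a non-empty Zariski open, hence dense and connected, subset of the Grassmannian. Thus, by (P1), the factorization of any nodal pencil of cubics is a factorization of $f_n$. The same holds for bi-degree $(2,2)$ and $f_s$.

\item[(P3)] A nodal pencil of anticanonical curves on a rational surface has exactly $12$ nodes. Indeed, blowing up the base points gives a rational surface with $K^2=0$. Its Euler characteristic is $12$, and each node contributes $1$.
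\end{itemize}

\subsection{Monodromy factorizations}

Mapping classes are composed as functions. A \emph{Hurwitz move} replaces adjacent factors $c\cdot d$ by $c(d)\cdot c$, or conversely. Hurwitz moves between whole blocks, and cyclic permutations of the blocks, are realized by changing the system of paths. \emph{Hurwitz equivalence} $\sim$ is generated by Hurwitz moves and simultaneous conjugation by orientation-preserving diffeomorphisms, which may permute the holes. It includes cyclic permutations. Two Lefschetz pencils are isomorphic if and only if their factorizations are Hurwitz equivalent (see \cite{BH}).

If $c$ and $d$ cross once, then $c(d)=\bar d(c)$, and $cdc$ is turned into $dcd$ by Hurwitz moves. The next lemma recognizes a lantern relation.

\begin{lemma}\label{L:lantern}
Let $u,v,w$ be simple closed curves in a four-holed sphere $Q$, at least one of which is essential and not boundary parallel. If $uvw\in\MCG(Q)$ is a product of boundary twists, then any two of $u,v,w$ have geometric intersection number $2$.
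\end{lemma}

\begin{proof}
Essential curves which are not boundary parallel correspond to primitive vectors in $\Z^2$ up to sign, and $i(u,v)=2|\det(u,v)|$. Assign the zero vector to all other curves. The standard homomorphism $\MCG(Q)\to PSL_2(\Z)$ sends the twist $u$ to $T_u\colon z\mapsto z+2\det(u,z)u$; see \cite[\S2.2.5]{FM}. The matrix $T_uT_v=\pm T_w^{-1}$ has trace $2-4\det(u,v)^2$, so $|\det(u,v)|\leq1$.

If $\det(u,v)=0$, the sign is $+$. Evaluating $\det(Tz,z)$ for $T=T_uT_v=T_w^{-1}$ then gives $\det(u,z)^2+\det(v,z)^2=-\det(w,z)^2$ for all $z$. So all three vectors vanish, contrary to the hypothesis. Hence $i(u,v)=2$. The other two pairs follow by cyclic symmetry.
\end{proof}

\section{Total spaces of genus-$1$ pencils}\label{S:surfaces}

\begin{proof}[Proof of Theorem~\ref{T:surfaces}]
Let $X$ be the total space, $K$ its canonical class, $F$ a smooth fiber and $k$ the number of base points. Since $F^2=k>0$, the surface is projective, and $K\cdot F=-k$ by adjunction. A separating vanishing cycle would split off a sphere. Hence all vanishing cycles are non-separating and all fibers are irreducible.

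Let $C$ be an irreducible curve other than a fiber. Intersecting it with the fiber through a general point of $C$, we find
\begin{equation}\label{Eq:pos}
F\cdot C\geq1,\qquad\text{and}\qquad F\cdot C\geq 2\ \text{ if $C$ contains a base point.}
\end{equation}
In particular $F$ has positive degree on every non-zero effective divisor.

The group $H_1(X)$ is the quotient of $H_1(F)$ by the vanishing cycles. There is at least one of these, because $\delta_1\cdots\delta_k\neq1$. So the first Betti number is at most $1$, and being even it is $0$. Moreover $h^0(2K)=0$ since $K\cdot F<0$. By Castelnuovo's criterion $X$ is rational. As $h^2(K+F)=h^0(-F)=0$, the Riemann--Roch formula gives
\[
h^0(K+F)\geq1+\tfrac12(K+F)\cdot F=1.
\]
An effective divisor in $|K+F|$ has degree zero on $F$, so it is zero. Thus $F\in|-K|$, and every smooth rational curve $C$ satisfies $C^2=F\cdot C-2\geq-1$.

A rational surface other than $\PP^2$ is an iterated blow-up of a Hirzebruch surface $\FF_e$, and the last inequality forces $e\leq1$. Both $\FF_1$ and the one-point blow-up of $\FF_0$ are blow-ups of $\PP^2$. So either $X=\PP^1\times\PP^1$ and $F$ has bi-degree $(2,2)$, or $X$ is the blow-up of $\PP^2$ at $l=9-k$ points. In the second case no point is infinitely near another, again because $C^2\geq-1$. Each exceptional curve $E$ has $F\cdot E=1$. It therefore meets every fiber transversely at one smooth point, and it contains no base point by \eqref{Eq:pos}. Contracting these curves exhibits our pencil as the blow-up of a Lefschetz pencil of cubics at $l$ base points. In both cases (P2) completes the proof.
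\end{proof}

\begin{proposition}\label{P:indep}
For $l\leq8$, all blow-ups of $f_n$ at $l$ base points are isomorphic.
\end{proposition}

\begin{proof}
Let $\mathcal V\subset(\PP^2)^8$ be the set of tuples of distinct points such that the cubics through them form a pencil, and this pencil is Lefschetz. It is Zariski open, hence path-connected.

Let $p_1,\ldots,p_9$ be the base points of $f_n$ in any order, and let $C$ be a smooth member. Any other cubic through $p_1,\ldots,p_8$ cuts out on $C$ a divisor $p_1+\cdots+p_8+p$ with $p$ linearly equivalent to $p_9$. Since $C$ has genus $1$, we have $p=p_9$, and so the cubic belongs to $f_n$. Thus $(p_1,\ldots,p_8)\in\mathcal V$.

Any two orderings are therefore joined by a path of Lefschetz pencils with eight numbered base points. By (P1), the factorizations at the two ends are related by a Hurwitz equivalence respecting the numbering. Now cap the first $l$ holes.
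\end{proof}

\section{Vanishing cycles of the minimal pencils}\label{S:vc}

Fix a frame and a sequence $m=(m_1,\ldots,m_k)$ with $k\geq3$. Moving all the letters $a_i$ of $W(m)$ to the right by Hurwitz moves gives
\begin{equation}\label{Eq:V}
V(m)=c_1\cdots c_k\cdot A,\qquad c_j=a_1^{m_1}\cdots a_j^{m_j}\,\bar a_ja_{j+1}(b),\qquad A=a_1^{m_1}\cdots a_k^{m_k}.
\end{equation}
We say that $m$ is \emph{realized} by a nodal pencil of anticanonical curves on a rational surface if, for some frame and some system of paths, its factorization is $V(m)$ with blocks $c_1,\ldots,c_k,A$.

This property is invariant under cyclic rotation of $m$. Indeed, a change of paths gives
\[
c_1\cdots c_k\cdot A\ \sim\ c_2\cdots c_k\cdot A\cdot c_1\ \sim\ c_2\cdots c_k\cdot A(c_1)\cdot A,
\]
and the last word is $V(m_2,\ldots,m_k,m_1)$ for the frame $(a_2,\ldots,a_k,a_1;a_1^{m_1}(b))$.

We denote the member with block $A$ by $D$. It is obtained from a torus by collapsing $m_i$ parallel copies of each $a_i$. In all our cases $\sum m_i\geq3$, so $D$ is a cycle of smooth rational curves. By adjunction, a component of $D$ containing $r$ base points has self-intersection $r-2$.

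\subsection{A pencil with three base points}

\begin{proposition}\label{P:start}
The sequence $(3,3,3)$ is realized.
\end{proposition}

\begin{proof}
Consider the function $h=xyz$ on the affine plane $x+y+z=1$. It has four critical points, all non-degenerate. Three are the vertices of the real triangle $x,y,z\geq0$, where $h=0$. The fourth is its center, where $h=1/27$. For $s\in\C$ the closure of the level set $h=s$ is the cubic
\[
\Gamma_s=\{xyz=s(x+y+z)^3\}.
\]
It is smooth at its three points at infinity, which we remove when speaking of vanishing cycles.

Fix a small $s_0>0$ and use real paths. The vanishing cycle $\beta\subset\Gamma_{s_0}$ of the center is the real oval inside the triangle. Let $a_1,a_2,a_3$ be the vanishing cycles of the vertices. They cut $\Gamma_{s_0}$ into three annuli with one point at infinity each, corresponding to the three lines of $\Gamma_0$. Near the vertex $x=y=0$ we have $h=\xi\eta$ in the coordinates $\xi=x$, $\eta=yz$. The vanishing cycle there is $|\xi|=|\eta|$ and the oval is $\xi,\eta>0$, so they cross once. By symmetry $(a_1,a_2,a_3;\beta)$ is a frame. The monodromy around $s=0$ is $\tau=a_1a_2a_3$.

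Now put $s=t^3$. That is, consider the pencil of plane sections $w=t(x+y+z)$ of the rational cubic surface $xyz=w^3$ in $\PP^3$. Its axis meets the surface transversely at three points. The member over $t\in\C$ is $\Gamma_{t^3}$, with the points at infinity as base points, and the member $w^3=-xy(x+y)$ over $t=\infty$ is smooth. The surface has three singular points, each of the form $\xi\eta=t^3$. Their minimal resolution is crepant, and it replaces each node of $\Gamma_0$ by a reduced chain of two rational curves, that is, by three nodes with parallel vanishing cycles. We obtain a nodal anticanonical pencil whose member over $t=0$ has block $\tau^3$.

The other critical values are the cube roots of $1/27$. Take $t_0=s_0^{1/3}$ as the reference value and join it to $0$ by the real segment. For $j=0,1,2$, take the path which turns clockwise about $0$ through the angle $2\pi j/3$ and then runs radially outwards. After a small perturbation these paths are disjoint, and the factorization is
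\[
\beta\cdot\tau(\beta)\cdot\tau^2(\beta)\cdot\tau^3 .
\]
This is $V(3,3,3)$ for the frame with $b=\bar a_1^{2}\bar a_2(\beta)$.
\end{proof}

\subsection{Splitting a base point}

\begin{proposition}\label{P:split}
If $m=(m_1,\ldots,m_k)$ is realized and $m_1,m_k\geq1$, then
\[
m'=(m_1-1,\,m_2,\ldots,m_{k-1},\,m_k-1,\,1)
\]
is realized. Consequently the operation \eqref{Eq:rule} preserves realizability.
\end{proposition}

\begin{proof}
Let $\{C_t\}$ be a pencil on $S$ realizing $m$, with $D=C_0$.

\smallskip
\noindent{\bf Step 1}: The new pencil.
Since $a_k$ and $a_1$ both occur in $A$, the component $E$ of $D$ through the $k$-th base point contains no other base point. Hence $E^2=-1$. Contract $E$ to a point $q$ of a smooth rational surface $S'$. The images of the members are anticanonical curves $C'_t=\{G=tF\}$, where $F,G\in H^0(-K_{S'})$. The curve $D'=C'_0$ has a node at $q$. Every other $C'_t$ is isomorphic to $C_t$, and passes smoothly through $q$, transversely to both branches of $D'$.

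There is a section $H\in H^0(-K_{S'})$ with $H(q)\neq0$. Indeed, on a smooth member $-K_{S'}$ has degree $k+1\geq2$, so it has no base point there, and sections extend to $S'$ because $H^1(\OO_{S'})=0$. For small $\varepsilon\neq0$ consider the pencil
\[
C_t^\varepsilon=\{G=t(F+\varepsilon H)\},
\]
which still contains $D'$. All its members are reduced with at worst nodes, since this is an open condition and $\PP^1$ is compact. Its base points are the zeros of $F+\varepsilon H$ on $D'$. These are simple and lie at smooth points of $D'$: there are $k-1$ of them near the old base points other than $q$, and one on each branch near $q$. So the new pencil is nodal.

Its reference surface $\Sigma_1^{k+1}$ is the old $\Sigma_1^k$ with a pair of pants glued into the $k$-th hole. Let $\delta$ be the gluing curve, and from now on let $\delta_k,\delta_{k+1}$ denote the two new boundary components.

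\smallskip
\noindent{\bf Step 2}: Locating the vanishing cycles.
We make the following choices before choosing $\varepsilon$. Take a small ball $U$ about $q$. Then take a small closed disk $\Delta$ about $t=0$, containing no other critical value, such that $C'_t$ is transverse to $\partial U$ for all $t\in\Delta$. Slide the reference value $t_0$ along the path to $0$ until it lies on $\partial\Delta$, so that this path lies in $\Delta$ and the others lie outside.

The piece $C'_{t_0}\cap U$ is a smoothing of the node, hence an annulus, and its only base point is $q$. Its boundary circles are $a_k$ and $a_1$, because after transport to $D$ they are small loops about the two nodes on $E$. Hence, for small $\varepsilon$, the part of $\Sigma_1^{k+1}$ in $U$ is a four-holed sphere $Q$ bounded by $a_k,a_1,\delta_k,\delta_{k+1}$. The curve $\delta\subset Q$ separates the first two boundary curves from the last two.

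By (P1), the ten nodes of the old pencil outside $E$ persist, with the same vanishing cycles. By (P3) there are exactly two further nodes. As $\varepsilon\to0$ they can only accumulate at singular points of the curves $C'_t$, and the ten old nodes have unique continuations. So they tend to $q$, and their critical values tend to $0$. One of them is $q\in D'$ itself; call its vanishing cycle $y$. The other is the only node of a new singular member; call its vanishing cycle $x$. Here we use paths inside $\Delta$, placing the new path immediately before the path to $0$, which we first move slightly off the new critical value if necessary.

Transversality to $\partial U$ persists for small $\varepsilon$, so parallel transport over $\Delta$ can be chosen to preserve $U$. Therefore $x,y\subset Q$. The new factorization, with the block of $D'$ in parentheses, is
\begin{equation}\label{Eq:new}
c_1\cdots c_k\cdot x\cdot(yA\bar a_1\bar a_k)=\delta_1\cdots\delta_{k+1}.
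\end{equation}

\smallskip
\noindent{\bf Step 3}: Identifying the factorization.
In $\MCG(\Sigma_1^{k+1})$ the old relation reads $c_1\cdots c_kA=\delta_1\cdots\delta_{k-1}\delta$. The twists $a_1,\ldots,a_k$ commute with all twists in $Q$, so comparison with \eqref{Eq:new} gives
\begin{equation}\label{Eq:lantern}
xy\delta=a_ka_1\delta_k\delta_{k+1}.
\end{equation}
The complement of $Q$ is connected and is neither a disk nor an annulus. Hence $\MCG(Q)$ injects into $\MCG(\Sigma_1^{k+1})$ \cite[Theorem 3.18]{FM}, and Lemma~\ref{L:lantern} shows that $i(x,\delta)=i(y,\delta)=2$.

Thus each of $x,y$ consists of one arc separating $a_k$ from $a_1$ on one side of $\delta$, and one arc separating the new holes on the other side. In particular, each of $x,y$ crosses $b$ once, up to isotopy. Put $a_{k+1}=y$, and number the new holes so that $\delta_k$ lies between $a_k$ and $a_{k+1}$. Then $(a_1,\ldots,a_{k+1};a_1(b))$ is a frame. For this frame and the sequence $m'$, the formulas \eqref{Eq:V} give
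\[
c'_j=c_j\ \ (j<k),\qquad c'_k=A\bar a_k^{2}\,y(b),\qquad c'_{k+1}=c_k,\qquad A'=yA\bar a_1\bar a_k .
\]
Since $\delta$ is disjoint from $b$, the relation \eqref{Eq:lantern} yields $b(x)=\bar x(b)=\bar a_k\bar a_1y(b)$. The mapping class $\phi=A\bar a_ka_1$ fixes $x$ and sends $b$ to $c_k$. Hence
\[
c_k(x)=\phi\bigl(b(x)\bigr)=A\bar a_k^{2}\,y(b)=c'_k .
\]
The single Hurwitz move $c_k\cdot x\to c_k(x)\cdot c_k=c'_k\cdot c'_{k+1}$ now turns \eqref{Eq:new} into $V(m')$.
\end{proof}

\subsection{Monodromies of $f_n$ and $f_s$}

Each arrow below is the operation \eqref{Eq:rule} applied to the underlined pair, followed if necessary by a cyclic rotation. We omit the commas.
\begin{equation}\label{Eq:chain}
\begin{gathered}
3\underline{33}\to\underline{32}12\to\underline{22}111\to111\underline{11}1\to1\underline{11}0101\to\underline{11}010010\to100100100,\\
\underline{11}10101\to10101010,\qquad\qquad 22\underline{22}\to22111 .
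\end{gathered}
\end{equation}

\begin{theorem}\label{T:minimal}
The words $W(1,0,0,1,0,0,1,0,0)$ and $W(1,0,1,0,1,0,1,0)$ are monodromy factorizations of $f_n$ and $f_s$, respectively.
\end{theorem}

\begin{proof}
Both sequences are realized, by \eqref{Eq:chain} and Propositions~\ref{P:start} and~\ref{P:split}. The first is realized on a rational surface with $K^2=9$, which is $\PP^2$. The second is realized on a rational surface with $K^2=8$, which is some $\FF_e$. In this case each of the four components of $D$ contains two base points, so it has self-intersection $0$. For $e>0$ the only irreducible curves of self-intersection $0$ on $\FF_e$ are the fibers of the ruling, which are mutually disjoint. Hence $e=0$. The anticanonical curves on $\PP^2$ and $\FF_0$ are the cubics and the curves of bi-degree $(2,2)$, so (P2) applies.
\end{proof}

\section{Monodromies of the non-minimal pencils}\label{S:comb}

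\begin{lemma}\label{L:cap}
If $m'$ is obtained from $m$ by \eqref{Eq:rule}, then capping a suitable hole turns $W(m')$ into a word Hurwitz equivalent to $W(m)$.
\end{lemma}

\begin{proof}
After a rotation, $m$ and $m'$ have the form in Proposition~\ref{P:split}. Cap the last hole. Then $a_{k+1}$ becomes $a_1$ and $b_{k+1}$ becomes $b$, so $W(m')$ becomes
\[
a_1^{m_1-1}b_1\,a_2^{m_2}b_2\cdots a_k^{m_k-1}\cdot b_k\,a_1\,b .
\]
The curve $d=\bar a_k(b)$ satisfies $a_1(d)=b_k$ and $d(b)=a_k$. Hence Hurwitz moves give
\[
b_k\,a_1\,b\ \sim\ a_1\,d\,b\ \sim\ a_1\,a_k\,d\ \sim\ a_k\,a_1\,d\ \sim\ a_k\,b_k\,a_1 .
\]
Moving the last letter to the front, we obtain $W(m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The first assertion is Proposition~\ref{P:indep}, and the first two rows of Table~\ref{Tbl} are Theorem~\ref{T:minimal}. By Proposition~\ref{P:indep}, we may compute the remaining rows by capping whichever holes we like. Start from $f_n$ and follow the arrows of \eqref{Eq:chain} backwards. Lemma~\ref{L:cap} then gives all the words $W(m)$ in the table.

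We next check the alternative forms for $k=3,4$. Move the letters $a_i$ to the right in $(b\,a_1a_2a_3)^3$ and in $(b\,a_1a_3\,b\,a_2a_4)^2$, and conjugate by $a_1^2a_2$ and $a_1a_2$, respectively. The results are $V(3,3,3)$ and $V(2,2,2,2)$. The two words we began with are cyclic permutations of those in the table.

Capping the second hole in $(a_1a_2a_3b)^3$ gives $(a_1a_2^2b)^3$. This is the row $k=2$, since cyclic permutation, commutation and braid moves give
\begin{align*}
(a_1ba_2)^4&\sim a_1a_2\,b\,a_2\,(a_1ba_1)\,a_2\,b\,a_1a_2b\\
&\sim a_1a_2\,(ba_2b)\,a_1\,(ba_2b)\,a_1a_2b\\
&\sim a_1a_2\,(a_2ba_2)\,a_1\,(a_2ba_2)\,a_1a_2b\ \sim\ (a_1a_2^2b)^3 .
\end{align*}
Capping one more hole gives $(a_1ba_1)^4\sim(a_1ba_1\,ba_1b)^2=(a_1b)^6$, which is the last row.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKO} D.~Auroux, L.~Katzarkov and D.~Orlov, \emph{Mirror symmetry for Del Pezzo surfaces: vanishing cycles and coherent sheaves}, Invent. Math. \textbf{166} (2006), 537--582.

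\bibitem{BHPV} W.~Barth, K.~Hulek, C.~Peters and A.~Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem{BH} R.~\.I.~Baykur and K.~Hayano, \emph{Hurwitz equivalence for Lefschetz fibrations and their multisections}, in Real and complex singularities, Contemp. Math. \textbf{675}, Amer. Math. Soc., 2016.

\bibitem{BF} M.~Bhupal and S.~Finashin, \emph{Monodromy factorizations of lines on del Pezzo surfaces}, arXiv:2503.23382.

\bibitem{DKK} C.~Diemer, L.~Katzarkov and G.~Kerr, \emph{Symplectomorphism group relations and degenerations of Landau--Ginzburg models}, arXiv:1204.2233.

\bibitem{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton Univ. Press, 2012.

\bibitem{Ge} S.~Gervais, \emph{A finite presentation of the mapping class group of a punctured surface}, Topology \textbf{40} (2001), 703--725.

\bibitem{GS} R.~Gompf and A.~Stipsicz, \emph{$4$-manifolds and Kirby calculus}, Amer. Math. Soc., 1999.

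\bibitem{HK} P.~Hacking and A.~Keating, \emph{Homological mirror symmetry for log Calabi--Yau surfaces}, with an appendix by W.~Lutz, arXiv:2005.05010.

\bibitem{Ha} N.~Hamada, \emph{Simple expressions for the holed torus relations}, arXiv:1701.02171.

\bibitem{HH} N.~Hamada and K.~Hayano, \emph{Classification of genus-$1$ holomorphic Lefschetz pencils}, Turkish J. Math. \textbf{45} (2021), 1079--1119; arXiv:2008.02925.

\bibitem{HT} H.~Hamidi-Tehrani, \emph{Groups generated by positive multi-twists and the fake lantern problem}, Algebr. Geom. Topol. \textbf{2} (2002), 1155--1178.

\bibitem{Kas} A.~Kas, \emph{On the deformation types of regular elliptic surfaces}, in Complex analysis and algebraic geometry, Iwanami Shoten, 1977.

\bibitem{KO} M.~Korkmaz and B.~Ozbagci, \emph{On sections of elliptic fibrations}, Michigan Math. J. \textbf{56} (2008), 77--87.

\bibitem{Ma} D.~Margalit, \emph{A lantern lemma}, Algebr. Geom. Topol. \textbf{2} (2002), 1179--1195.

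\bibitem{Mo} B.~Moishezon, \emph{Complex surfaces and connected sums of complex projective planes}, Lecture Notes in Math. \textbf{603}, Springer, 1977.

\bibitem{Ta} S.~Tanaka, \emph{On sections of hyperelliptic Lefschetz fibrations}, Algebr. Geom. Topol. \textbf{12} (2012), 2259--2286.

\bibitem{Vo} C.~Voisin, \emph{Hodge theory and complex algebraic geometry II}, Cambridge Univ. Press, 2003.

\end{thebibliography}

\end{document}
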